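\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H^{1/2}}
\newcommand{\av}[1]{\langle #1\rangle_S}

\title{A short proof that the critical almost Mathieu spectrum\\
has Hausdorff dimension at most $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Becker, Jitomirskaya and Krasovsky proved that the spectrum of the critical
almost Mathieu operator has Hausdorff dimension at most $1/2$ for every
irrational frequency. We give a short, self-contained proof by a different
method. An inequality valid for all Jacobi matrices shows that the Lyapunov
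exponent satisfies $|\{L\le t\}|\le Ct$. Jensen's formula then shows that its
zero set, which contains the spectrum, has finite $1/2$-dimensional Hausdorff
measure.
\end{abstract}

\section{Introduction}

The critical almost Mathieu operator acts on $\ell^2(\Z)$ by
\[
(H_{\alpha,\theta}u)_n=u_{n+1}+u_{n-1}+2\cos\bigl(2\pi(\theta+n\alpha)\bigr)u_n .
\]
We write $|S|$ for Lebesgue measure and $\HH$ for the Hausdorff measure defined
by the sums $\sum_i(\operatorname{diam}I_i)^{1/2}$.

\begin{theorem}\label{main}
For every irrational $\alpha$ and every real $\theta$,
$\HH(\sigma(H_{\alpha,\theta}))\le320$. In particular,
$\dim_H\sigma(H_{\alpha,\theta})\le1/2$ and $|\sigma(H_{\alpha,\theta})|=0$.
\end{theorem}

\paragraph{Previous results.}
Zero measure of the spectrum is due to Last \cite{Last} and Avila and Krikorian
\cite{AK}. Last also obtained the dimension bound $1/2$ for a set of frequencies
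of measure zero. The bound for all irrational $\alpha$ is the main theorem of
Becker, Jitomirskaya and Krasovsky \cite[Theorem~1.1]{BJK}. In \cite{BJK2} they
extend their method to the extended Harper model, and note that it gives finite
$\HH$ measure and lower box dimension at most $1/2$. The Hausdorff dimension is
zero for exponentially Liouville frequencies \cite{ALSZ}. For almost every
frequency it is bounded below by a positive constant \cite{QW}.

To our knowledge, the method of \cite{BJK,BJK2} is the only one known to give the
upper bound for all irrational frequencies. It represents the operator as a
Jacobi matrix whose hopping function has a zero, and cuts it into blocks at
continued-fraction return times. A boundary resolvent argument reduces the
problem to perturbed blocks. The main work is to control the eigenvalues of these
blocks \emph{uniformly in the phase}. This requires an explicit approximate Lax
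pair, small-denominator estimates for the trace norm of its error, Lidskii's
inequality, and a min--max comparison.

\paragraph{What is new.}
Our contribution is the proof. We keep the idea of a singular Jacobi
representation from \cite{BJK}, and derive one in a few lines. None of the later
steps is needed. We use instead three facts about the Lyapunov exponent $L$.
\begin{enumerate}
\item[(A)] $|\{E\in[-5,5]:L(E)\le t\}|\le35t$ for every $t>0$.
\item[(B)] $\HH(\{E\in[-4,4]:L(E)=0\})\le320$.
\item[(C)] $L(E)=0$ for every $E\in\sigma(H_{\alpha,\theta})$.
\end{enumerate}
Since $\|H_{\alpha,\theta}\|\le4$, Theorem~\ref{main} follows from (B) and (C).

The new argument is the proof of (A) in Section~\ref{secA} and the deduction of
(B) from it in Section~\ref{secB}. Neither uses any property of $\alpha$. The
phase is simply integrated out, so the problem of uniformity does not arise.

Fact (C) is a standard result of Bourgain and Jitomirskaya \cite{BJ}, and a
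reader who accepts it needs only the first paragraph of Section~\ref{secC}. Its
usual proof relies on large deviation estimates and the avalanche principle. We
give an elementary proof instead, so that the paper uses only textbook results.
We do not recover the covers at continued-fraction scales in
\cite[Theorem~7.11]{BJK}, nor the box dimension bounds that follow from them.

\section{The Jacobi form and the Lyapunov exponent}

Let $\T=\R/\Z$. Define unitary operators on $L^2(\T)$ by
\[
(V\phi)(x)=e^{2\pi i\theta}\phi(x+\alpha),\qquad
(U\phi)(x)=-e^{2\pi ix}(V\phi)(x).
\]
For $n\in\Z$, the function $\chi_n=U^n1$ is a unimodular constant times
$e^{2\pi inx}$. So $(\chi_n)$ is an orthonormal basis, with $U\chi_n=\chi_{n+1}$
and $V\chi_n=e^{2\pi i(\theta+n\alpha)}\chi_n$. Hence $H_{\alpha,\theta}$ is the
matrix of $J=U+U^*+V+V^*$ in this basis. Explicitly,
\begin{equation}\label{J}
(J\phi)(x)=c(x)\phi(x+\alpha)+\overline{c(x-\alpha)}\,\phi(x-\alpha),
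\qquad c(x)=e^{2\pi i\theta}(1-e^{2\pi ix}).
\end{equation}
This is a version of the chiral gauge of \cite{BJK}.

Put $b(x)=|c(x)|=2|\sin\pi x|$. Since $\int_\T\log b=0$ and $b(x)\le2\pi|x|$, for
$0<s\le1$ we have
\begin{equation}\label{I}
I(s):=\int_\T\log\max(b,s)=\int_\T\log_+\frac sb
\ \ge\int_{|x|\le s/(2\pi)}\log\frac{s}{2\pi|x|}\,dx=\frac s\pi .
\end{equation}

Let $B_n(x)$ be the $n\times n$ Hermitian tridiagonal matrix with zero diagonal
and $(j,j+1)$ entry $c(x+j\alpha)$, $1\le j<n$. Let $P_n(x,z)=\det(z-B_n(x))$ and
$P_0=1$. We often omit the variable $z$. For $n\ge2$,
\begin{equation}\label{rec}
P_n(x)=zP_{n-1}(x)-b(x+(n-1)\alpha)^2P_{n-2}(x).
\end{equation}
With $A(x)=\left(\begin{smallmatrix}z&-b(x)^2\\1&0\end{smallmatrix}\right)$, this
gives
\begin{equation}\label{An}
A_n(x):=A(x+(n-1)\alpha)\cdots A(x)=
\begin{pmatrix}
P_n(x)&-b(x)^2P_{n-1}(x+\alpha)\\
P_{n-1}(x)&-b(x)^2P_{n-2}(x+\alpha)
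\end{pmatrix}.
\end{equation}
For $z\in\C$ define
\[
L_n(z)=\frac1n\int_\T\log\|A_n(x,z)\|\,dx,\qquad L(z)=\lim_{n\to\infty}L_n(z).
\]
The limit exists by subadditivity. From $\|A_n\|^2\ge|\det A_n|$,
$\int_\T\log b=0$ and $\|A\|\le|z|+4$ we get
\begin{equation}\label{bounds}
0\le L_n(z)\le\log(|z|+4).
\end{equation}
The subharmonic functions $L_{2^k}$ decrease to $L$. Thus, as in \cite{CS}, $L$ is
subharmonic on $\C$, and it also satisfies \eqref{bounds}.

\section{Proof of (A): sublevel sets of $L$}\label{secA}

We use Boole's identity \cite{Boole}. If $g(E)=\sum_jw_j/(E-E_j)$ is a finite sum
with distinct real $E_j$ and $w_j>0$, then for $\lambda>0$
\[
|\{E\in\R:g(E)>\lambda\}|=|\{E\in\R:g(E)<-\lambda\}|=\lambda^{-1}\sum_jw_j .
\]
Indeed, the first set is a disjoint union of intervals $(E_j,E_j')$, where the
$E_j'$ are the roots of the polynomial $(1-g(E)/\lambda)\prod_j(E-E_j)$. The sum
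of these roots is $\sum E_j+\lambda^{-1}\sum w_j$. The second set is treated by
reflection. For real $w_j$ of either sign, separating the positive and negative
$w_j$ gives
\begin{equation}\label{boole}
|\{E\in\R:|g(E)|>\lambda\}|\le\frac4\lambda\sum_j|w_j| .
\end{equation}

The next lemma is the key step. It is a quantitative form of the principle that
small off-diagonal entries obstruct propagation \cite{Dom}. We write $\av f$ for
the average $|S|^{-1}\int_Sf(E)\,dE$.

\begin{lemma}\label{key}
Let $B$ be a real symmetric tridiagonal $n\times n$ matrix with off-diagonal
entries $b_1,\dots,b_{n-1}>0$. Let $S\subset\R$ be a bounded measurable set with
$|S|>0$, and put $s=|S|/(4e)$. Then
\[
\av{\log|\det(E-B)|}\ \ge\ \log s+\sum_{j=1}^{n-1}\log\max(b_j,s).
\]
\end{lemma}

\begin{proof}
Let $B^{(m)}$ be the leading $m\times m$ block of $B$, let
$p_m(E)=\det(E-B^{(m)})$, and let $p_0=1$. For $0\le l<m\le n$, Cramer's rule gives
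\[
g(E):=\bigl((E-B^{(m)})^{-1}\bigr)_{l+1,m}
=\frac{p_l(E)}{p_m(E)}\prod_{l<j<m}b_j .
\]
By the spectral theorem and the Cauchy--Schwarz inequality,
$g(E)=\sum w_j/(E-E_j)$ with real $w_j$ and $\sum|w_j|\le1$. So by \eqref{boole},
\[
\av{\log(es|g|)}\le\frac1{|S|}\int_0^\infty\bigl|\{E:es|g(E)|>e^t\}\bigr|\,dt
\le\frac{4es}{|S|}=1 .
\]
Thus $\av{\log(s|g|)}\le0$, that is,
\[
\av{\log|p_m|}-\av{\log|p_l|}\ \ge\ \log s+\sum_{l<j<m}\log b_j .
\]
Sum this over all pairs $l<m$ of consecutive elements of
$\{0,n\}\cup\{j:b_j<s\}$.
\end{proof}

Now let $S=\{E\in[-5,5]:L(E)\le t\}$. We may assume $|S|>0$. Put $s=|S|/(4e)$, so
that $s<1$. By \eqref{rec}, $P_n$ does not change if $c$ is replaced by $b$. So for
almost every $x$, Lemma~\ref{key} applies to $P_n(x,\cdot)$ with
$b_j=b(x+j\alpha)$. Integrating over $x$ and using $\|A_n\|\ge|P_n|$, we obtain
\[
n\av{L_n}\ge\log s+(n-1)I(s).
\]
Divide by $n$ and let $n\to\infty$. By \eqref{bounds}, dominated convergence and
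\eqref{I},
\[
t\ \ge\ \av L\ \ge\ I(s)\ \ge\ \frac{|S|}{4\pi e}\ \ge\ \frac{|S|}{35}.
\]
This proves (A).\qed

\section{Proof of (B): the zero set of $L$}\label{secB}

Let $\mu=\frac1{2\pi}\Delta L$ be the Riesz measure of $L$, and let $D(E,r)$
denote the open disc with centre $E$ and radius $r$. Jensen's formula (see
\cite{Ransford}) reads
\begin{equation}\label{jensen}
\int_0^1L(E+re^{2\pi iy})\,dy=L(E)+\int_0^r\mu(D(E,t))\,\frac{dt}t .
\end{equation}
Letting $r\to\infty$ and using \eqref{bounds} shows that $\mu(\C)\le1$. We split
$Z=\{E\in[-4,4]:L(E)=0\}$ according to the local size of $\mu$. For $k\ge1$ put
\[
Z_k=\{E\in Z:\ \mu(D(E,r))\le\sqrt r\ \text{ for all }0<r\le1/k\},
\qquad Y=Z\setminus\bigcup_kZ_k .
\]

\emph{The set $Y$ is small because $\mu$ is finite.}
Fix $\varepsilon>0$. Each $E\in Y$ is the centre of a disc of radius
$r<\varepsilon$ and mass greater than $\sqrt r$. By the Vitali covering lemma,
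there is a disjoint countable family $D(E_i,r_i)$ of these discs such that the
discs $D(E_i,5r_i)$ cover $Y$. Then $\sum_i(10r_i)^{1/2}\le\sqrt{10}\,\mu(\C)$.
Hence $\HH(Y)\le\sqrt{10}$.

\emph{The sets $Z_k$ are small because of \textup{(A)}.}
Let $E\in Z_k$ and $0<r\le1/(2k)$. By \eqref{jensen}, the mean of $L$ over
$\partial D(E,2r)$ is at most $2\sqrt{2r}$. The function $L$ is nonnegative and is
bounded by its Poisson integral over this circle. At points of $D(E,r)$ the
Poisson kernel is at most $3$. Therefore
\[
L\le6\sqrt{2r}\le9\sqrt r\qquad\text{on }D(E,r).
\]
Choose a maximal set of points $E_1,\dots,E_N\in Z_k$ with mutual distances at
least $2r$. The intervals $(E_i-r,E_i+r)$ are disjoint and lie in
$\{L\le9\sqrt r\}\cap[-5,5]$. So (A) gives $2rN\le315\sqrt r$. By maximality, the
intervals $(E_i-2r,E_i+2r)$ cover $Z_k$, and $N(4r)^{1/2}\le315$. Letting $r\to0$
gives $\HH(Z_k)\le315$.

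The sets $Z_k$ increase with $k$, so $\HH(Z)\le315+\sqrt{10}<320$. This proves
(B).\qed

\section{An elementary proof of (C)}\label{secC}

We first explain why (C) is known. The almost Mathieu family and the Jacobi
family with hopping $c(x+j\alpha)$ have the same density of states. Indeed, in
both cases its $k$th moment is the constant term in the expansion of
$(U+U^*+V+V^*)^k$ in the monomials $U^mV^n$. By the Thouless formula and
$\int_\T\log b=0$, our $L$ is therefore the usual Lyapunov exponent of
$H_{\alpha,\theta}$. For irrational $\alpha$, this exponent vanishes on the
spectrum by \cite[Corollary~2]{BJ}.

The proof below uses neither that result nor the Thouless formula. It borrows
Jitomirskaya's idea \cite{J99} of interpolating determinants along an orbit.

Put $\Pi_m(x)=\prod_{j=1}^mb(x+j\alpha)$. Since $\alpha$ is irrational, the
Birkhoff averages of the continuous function $\log\max(b,s)$ converge uniformly
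to $I(s)$. Also $I(s)\to0$ as $s\to0$. Hence
\begin{equation}\label{W}
W_n:=\max_{0\le m\le n}\ \max_x\ \Pi_m(x)=e^{o(n)} .
\end{equation}
Call an integer $q\ge2$ \emph{good} if $|\alpha-p/q|<q^{-2}$ for some $p$ coprime
to $q$. By Dirichlet's theorem there are infinitely many good $q$.

\begin{lemma}\label{interp}
Let $q$ be good, and let $f$ be a trigonometric polynomial whose frequencies lie
among $q$ consecutive integers. Then for every $y\in\T$,
\[
\|f\|_\infty\le q^6W_q^4\sum_{j=0}^{q-1}|f(y+j\alpha)| .
\]
\end{lemma}

\begin{proof}
Lagrange interpolation in the variable $e^{2\pi ix}$ gives
\[
|f(x)|\le\sum_{j=0}^{q-1}|f(y+j\alpha)|\,
\frac{\prod_{0\le k<q,\ k\ne j}b(x-y-k\alpha)}{\Pi_j(0)\,\Pi_{q-1-j}(0)} .
\]
Each numerator is at most $W_q^2$, and $\Pi_j(0)\ge\Pi_{q-1}(0)/W_q$ for
$0\le j<q$. So it suffices to show that $\Pi_{q-1}(0)\ge q^{-3}$.

For $1\le j<q$ write $\operatorname{dist}(jp/q,\Z)=m/q$. Each integer
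$m\in[1,q/2]$ occurs for at most two values of $j$. Since
$|j\alpha-jp/q|\le(q-1)/q^2$, we have
$\operatorname{dist}(j\alpha,\Z)\ge t_m\,m/q$, where $t_1=1/q$ and $t_m=(m-1)/m$
for $m\ge2$. As $b$ is increasing and concave on $[0,1/2]$, it follows that
$b(j\alpha)\ge t_m\,b(jp/q)$. Finally, $\prod_{j=1}^{q-1}b(jp/q)=q$ and
$\prod_{m\le q/2}t_m\ge q^{-2}$. Thus $\Pi_{q-1}(0)\ge q\cdot q^{-4}$.
\end{proof}

Fix $z=E\in\sigma(J)\subset[-4,4]$. The sequence $M_n=\max_x\|A_n(x)\|$ is
submultiplicative, so
\begin{equation}\label{fekete}
\Lambda:=\lim_{n\to\infty}\frac{\log M_n}n=\inf_n\frac{\log M_n}n\ \ge\ L(E)\ \ge\ 0 .
\end{equation}
Suppose that $\Lambda>0$. Fix $\delta\in(0,1)$ with
$15\delta+4\delta\log(1/\delta)<\Lambda$. Let $q\to\infty$ through good values,
and put $d=\lfloor\delta q\rfloor$ and $N=q+2d+2$. We shall show that
\begin{equation}\label{goal}
\|P_n\|_\infty\le e^{\Lambda(q+d)+o(q)}\qquad\text{for }n\in\{N-2,N-1,N\}.
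\end{equation}
By \eqref{An}, $M_N$ then satisfies the same bound. But \eqref{fekete} gives
$M_N\ge e^{\Lambda(q+2d)}$, a contradiction. So (C) follows from \eqref{goal}. Fix
one of the three values of $n$.

\medskip
\emph{Step 1: $P_n$ is small at $q$ consecutive points of some orbit.}
Let $\phi\in L^2(\T)$ be a unit vector and let $\psi=(E-J)\phi$. Write
$u_j=\phi(x+j\alpha)$ and $b_j=b(x+j\alpha)$. By \eqref{J},
\[
(E-B_n(x))(u_j)_{j=1}^n=\overline{c(x)}\,u_0\,\mathbf e_1
+c(x+n\alpha)\,u_{n+1}\,\mathbf e_n+(\psi(x+j\alpha))_{j=1}^n ,
\]
where $\mathbf e_1,\mathbf e_n$ are coordinate vectors. Multiply by the adjugate
of $E-B_n(x)$ and take the $k$th coordinate. With a constant $C_n$ depending only
on $n$, this gives
\[
|P_n(x)u_k|\le b_0\cdots b_{k-1}|P_{n-k}(x+k\alpha)|\,|u_0|
+b_k\cdots b_n|P_{k-1}(x)|\,|u_{n+1}|+C_n\sum_{j=1}^n|\psi(x+j\alpha)| .
\]
For $d<k\le d+q$, both determinants on the right have size at most $q+d+1$. So
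the coefficients of $|u_0|$ and $|u_{n+1}|$ are at most
\[
K:=W_n\max_{0\le m\le q+d+1}\|P_m\|_\infty\le e^{\Lambda(q+d)+o(q)},
\]
by \eqref{W} and \eqref{fekete}. Taking $L^2$ norms in $x$ gives
$\|P_n(\cdot-k\alpha)\phi\|_2\le2K+nC_n\|\psi\|_2$. Hence
\[
\min_x\sum_{k=d+1}^{d+q}|P_n(x-k\alpha)|
\le\sum_{k=d+1}^{d+q}\|P_n(\cdot-k\alpha)\phi\|_2\le2qK+qnC_n\|\psi\|_2 .
\]
Since $E\in\sigma(J)$, we can choose $\phi$ with $\|\psi\|_2$ arbitrarily small.
So there is $y\in\T$ with
\begin{equation}\label{small}
\sum_{j=0}^{q-1}|P_n(y+j\alpha)|\le2qK .
\end{equation}

\emph{Step 2: up to a small error, $P_n$ has only $q$ frequencies.}
We have $b(x)^2=2-\zeta-\zeta^{-1}$ with $\zeta=e^{2\pi ix}$. So by \eqref{rec},
$P_n=\sum_{|\ell|\le n/2}a_\ell\zeta^\ell$. Write $P_n=f+h$, where $f$ consists of
the $q$ terms with $\ell<q-\lfloor n/2\rfloor$. Then $h$ has at most $n$ terms,
and each has $2\ell\ge2q-n$.

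Put $\rho=1/\delta$. On the circle $|\zeta|=\rho^2$, the Laurent polynomials
representing $b(x+j\alpha)^2$ have modulus at most
$2+\rho^2+\rho^{-2}\le(\rho+1)^2$. Since $|E|\le4$ and
$4(\rho+5)+(\rho+1)^2\le(\rho+5)^2$, induction in \eqref{rec} gives
$|P_n|\le(\rho+5)^n$ on this circle. By Cauchy's estimate,
$|a_\ell|\le(\rho+5)^n\rho^{-2\ell}$. Using $n\le3q+2$, $n-q\le2\delta q+2$ and the
choice of $\delta$, we get for large $q$
\begin{equation}\label{tail}
\|h\|_\infty\le n(1+5\delta)^n\delta^{-2(n-q)}
\le e^{(15\delta+4\delta\log(1/\delta))q+o(q)}\le e^{\Lambda q}.
\end{equation}

Finally, apply Lemma~\ref{interp} to $f=P_n-h$. By \eqref{W}, \eqref{small} and
\eqref{tail},
\[
\|P_n\|_\infty\le q^6W_q^4\bigl(2qK+qe^{\Lambda q}\bigr)+e^{\Lambda q}
\le e^{\Lambda(q+d)+o(q)} .
\]
This is \eqref{goal}. It completes the proof of (C), and hence of
Theorem~\ref{main}.\qed

\end{document}
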